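\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\la}{{\rm la}}

\begin{document}
\title{Partitioning edges of a planar graph of maximum degree eight\\ into four linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every planar graph of maximum degree at most $8$ has an edge partition into four linear forests. Together with known results, this establishes the Planar Linear Arboricity Conjecture for every maximum degree other than $6$. It also strengthens the theorem of Bonamy, Czy\.zewska, Kowalik and Pilipczuk that planar graphs of maximum degree $9$ split into four linear forests and a matching: any matching that covers the vertices of degree $9$ can be used. The proof needs no computer.
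\end{abstract}

\section{Introduction}

A \emph{linear forest} is a disjoint union of paths. The \emph{linear arboricity} $\la(G)$, introduced by Harary~\cite{Harary}, is the least number of linear forests that partition the edges of $G$. For maximum degree $\Delta$ we have $\la(G)\ge\lceil\Delta/2\rceil$, and the Linear Arboricity Conjecture~\cite{AEH} predicts $\la(G)\le\lceil(\Delta+1)/2\rceil$. This is known for planar graphs~\cite{Wu,WW}, which determines their linear arboricity when $\Delta$ is odd. For even $\Delta$ two values remain possible. Cygan et al.\ showed that the smaller one is correct for large $\Delta$.

\begin{theorem}[\cite{Cygan}]\label{th:cygan}
Every planar graph $G$ with $\Delta\ge9$ has $\la(G)=\lceil\Delta/2\rceil$.
\end{theorem}

\begin{conjecture}[Planar Linear Arboricity Conjecture~\cite{Cygan}]\label{plac}
The same holds for all $\Delta\ge5$.
\end{conjecture}

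This left the cases $\Delta=6$ and $\Delta=8$. The latter was known under restrictions on short cycles; see for example~\cite{Wu,CTW,WWWW}. The closest result without such restrictions is due to Bonamy, Czy\.zewska, Kowalik and Pilipczuk, and has a computer-assisted proof.

\begin{theorem}[\cite{BCKP}]\label{th:bckp}
The edges of a planar graph with $\Delta\le9$ can be partitioned into four linear forests and a matching.
\end{theorem}

They also asked for the largest $k$ such that planar graphs with $\Delta=8$ split into $k$ linear forests and $8-2k$ matchings, and noted that even $k=1$ had not been investigated. We show that the answer is $k=4$.

\begin{theorem}\label{th:main}
The edges of a planar graph with $\Delta\le8$ can be partitioned into four linear forests.
\end{theorem}

Planar graphs with $\Delta\ge8$ are $\Delta$-edge-colourable~\cite{Vizing}, so they have a matching covering all vertices of degree $\Delta$. Deleting it shows that Theorem~\ref{th:main} implies Theorem~\ref{th:bckp}. Together with Theorem~\ref{th:cygan} we obtain more.

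\begin{corollary}
Let $G$ be planar with $\Delta\ge7$. Then $\la(G)=\lceil\Delta/2\rceil$. If $\Delta\ge9$ is odd and $M$ is any matching covering the vertices of degree $\Delta$, then $G-M$ can be partitioned into $(\Delta-1)/2$ linear forests.
\end{corollary}

Like~\cite{Cygan,BCKP}, we use discharging. The elementary reductions at the start of Section~\ref{sec:structure}, and the basic recolourings around a $3$-vertex with adjacent neighbours, come from~\cite{Cygan}. Two further ideas give the improvement. First, several reductions contract an edge or replace a vertex by a diagonal, which yields more information than deleting an edge. Second, we treat an edge to a simplicial vertex of degree at most $3$ almost as a missing edge. The reducibility proofs are collected in Section~\ref{sec:red}.

\section{Preliminaries}

Graphs are simple. A \emph{colouring} assigns four colours to edges so that every colour class is a linear forest. Some edges may be temporarily uncoloured. We write $xy=a$ if $xy$ has colour $a$. The \emph{type} of a vertex is the multiset of colours on its edges, written like $aab$. A colour is \emph{absent}, \emph{free} or \emph{doubled} at $v$ if it occurs there zero times, at most once, or twice. The \emph{spare colours} of $v$ are the multiset that completes its type to two copies of each colour.

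If $a$ is free at $v$, the \emph{$a$-path from $v$} is the maximal path of colour $a$ starting at $v$. We write $v\sim_a x$, and call $v,x$ \emph{linked}, if this path ends at $x\ne v$. An edge $vx$ can take colour $a$ exactly when $a$ is free at both ends and $v\not\sim_a x$. If $vx$ had colour $\delta$, then after such a recolouring $\delta$ is free at both ends and $v\not\sim_\delta x$.

We use two operations in a triangle.
\begin{itemize}
\item If $wx=wy=a$ and $xy=\delta$, then \emph{flipping $xy$} sets $xy=a$ and $wx=wy=\delta$. This is legal if $w$ had no $\delta$-edge, and it changes no links between vertices other than $w$.
\item Let $uwf$ be a triangle with $wf=a$ free at $u$. We say that $f$ \emph{enters} $w$ if the $a$-path from $u$ traverses $fw$ from $f$ to $w$. If it does not, then $uf=\delta\ne a$, and \emph{swapping at $f$} exchanges the colours of $uf$ and $wf$. This is legal unless $\delta$ is doubled at $w$, or the $\delta$-path from $w$ reaches $f$ before $u$.
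\end{itemize}

A neighbour $z$ of $v$ is a \emph{port} of $v$ if $z$ has at most two coloured edges other than $vz$, and their other ends together with $v$ are pairwise joined by coloured edges. A leaf is a port. We call $vz$ the \emph{port edge}.

\begin{lemma}\label{l:port}
Let $z$ be a port of $v$ with $vz$ uncoloured. Let $a$ be free at $v$ with $v\not\sim_a z$.
\begin{enumerate}
\item[(i)] We can colour $vz$ with $a$, possibly after a flip.
\item[(ii)] If $z$ has exactly one $a$-edge $zh$, we can \emph{pull} $a$ from $z$: recolour inside $N[z]$ so that $vh=a$ and only the types of $v$ and $z$ change.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $zh=zh'=a$, first flip $hh'$.

(ii) Let $vh=\delta$, so $\delta\ne a$. Exchange the colours of $vh$ and $zh$. This is legal except when $z$ has a second edge $zh'=\delta$ and the $\delta$-path from $z$ reaches $h$ before $v$. In this \emph{exceptional} case $vh'\ne\delta$, and we also exchange the colours of $vh'$ and $zh'$. The $\delta$-path then keeps its ends.
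\end{proof}

Thus in a pull $v$ gains $a$ and loses the old colour of $vh$, or of $vh'$ in the exceptional case. If that colour is $a$, the type of $v$ stays the same, but its $a$-path is replaced.

Call $v$ \emph{tidy for $a$} if its port edge $vz$ does not have colour $a$. Suppose $vz=a$, and both $v$ and $z$ have a second $a$-edge, the one at $v$ leaving $N[z]$. We make $v$ tidy by uncolouring $vz$, pulling $a$, and giving $vz$ the colour lost. Only the type of $z$ changes. A maximal monochromatic path not ending at $z$ either keeps its route outside $N[z]$, or its ends cease to be linked.

Now let $a$ be free at $v$, let $vz$ be coloured, and let $v\not\sim_a z$. To \emph{switch $a$ at $v$} is to recolour $vz$ with $a$ by Lemma~\ref{l:port}(i). Then $v$ gains $a$ and loses some $\pi\ne a$. If $v$ is tidy for $a$, the switch only extends the $a$-path and cuts the $\pi$-path at the port edge, apart from a possible flip. Otherwise we first make $v$ tidy, using a temporary pendant $a$-edge. In that case $vz$ ends up as the only $a$-edge at $z$.

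\section{Proof of Theorem~\ref{th:main}}

Let $G$ be a counterexample with the fewest vertices, then with the fewest vertices of degree at least $3$, and then with the \emph{most} edges.

\subsection{Structure of a minimal counterexample}\label{sec:structure}

If $G-uv$ has a colouring, then
\begin{equation}\label{eq:ten}
d(u)+d(v)\ge10,
\end{equation}
since otherwise some colour occurs at most once at $\{u,v\}$ and can be used on $uv$. Hence $G$ has minimum degree at least $2$. The neighbours of a $2$-vertex are adjacent, as otherwise we could suppress it.

A \emph{cap} is a vertex of degree $2$ or $3$ whose neighbours are pairwise adjacent. If $z$ is a cap and $u$ is a neighbour, then $G-uz$ has a colouring by minimality. So $d(u)\ge7$.

\begin{lemma}\label{l:three}
Let $z$ be a $3$-vertex of a graph with $\Delta\le8$, with neighbours $x,u,t$. Suppose $xu,xt$ are edges and $ut$ is not. If the graph obtained by deleting $z$ and adding $ut$ has a colouring, so does the original graph.
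\end{lemma}
\begin{proof}
Let $ut=a$, and delete this edge. If $x$ has a free colour $b\ne a$, put $zu=zt=a$ and $zx=b$. Otherwise $a$ is free at $x$, and we may assume $x\not\sim_a u$. Recolour $xu$ with $a$, give its old colour to $zx$ and $zu$, and put $zt=a$.
\end{proof}

The \emph{core degree} $D(v)$ of a non-cap $v$ is its number of non-cap neighbours. We call $v$ \emph{full} if $D(v)=8$. When recolouring at a non-full vertex, we attach leaves to raise its degree to $8$. Its caps and leaves then give it $8-D(v)$ ports. Two neighbours of the same cap are \emph{partners}.

\begin{lemma}\label{l:caps}
A neighbour $u$ of a cap $z$ has $D(u)\ge6$. If $d(z)=2$, then $D(u)=7$.
\end{lemma}
\begin{proof}
In every colouring of $G-uz$, the path of the spare colour from $u$ ends at $z$. If $u$ has a second port $z_2$, switching there changes the spare colour. So $z$ has type $ab$, and every switch alternates between $a$ and $b$. Suppose there is a third port $z_3$, and switch at $z_2,z_3,z_2,z_3$, starting with $a$ spare. The third switch starts with $uz_2=a$, so it leaves $uz_2$ as the only $a$-edge at $z_2$. After the fourth, $a$ is spare and $u\sim_a z_2$, a contradiction.
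\end{proof}

Let $G'$ be $G$ without its caps. Consider a clique $K$ of $G'$ and a component $C$ of $G'-K$ with $N_{G'}(C)=K$, such that $K=\emptyset$ or $C\cup K\ne V(G')$. Choose $C$ minimal and fix a plane embedding of $H=G'[C\cup K]$. Planarity gives $|K|\le3$. Vertices of $C$ are \emph{inner}, and those of $K$ are \emph{boundary} vertices. An inner vertex $v$ has $d_H(v)=D(v)\ge3$.

By minimality of $C$, no clique separates $H$. So faces of $H$ are bounded by induced cycles, and every triangle of $H$ bounds a face. Each component of $G-V(H)$ is attached to a clique of $H$. At most one is attached to all three vertices of a given triangle, since $G$ has no $K_{3,3}$ minor. Consequently, adding a chord of a face of $H$ keeps $G$ planar.

We use the following terms.
\begin{itemize}
\item A face is \emph{big} if its length is at least $4$.
\item An inner vertex is \emph{light} if its core degree is at most $5$. It then has no cap neighbour.
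\item A light vertex incident only with triangular faces is \emph{small}. It is a \emph{quad} if its degree is $4$, and a \emph{pent} if its degree is $5$. Its neighbours induce a cycle.
\item If $w$ is small, the \emph{flanks} of an edge $uw$ are the two common neighbours of $u$ and $w$.
\item An inner vertex of core degree $7$ is \emph{double} if it has at least two quad neighbours. A double vertex with a pent neighbour is \emph{loaded}.
\end{itemize}

\begin{lemma}\label{l:conf}
The following hold.
\begin{enumerate}
\item[(C1)] An edge $uv$ with $d(u)+d(v)\le9$ lies in at least two triangles.
\item[(C2)] A cap with an inner neighbour has at most one neighbour of core degree $6$.
\item[(C3)] Let $v$ be a neighbour of a pent $w$. If $d(v)\le5$, both flanks of $vw$ are full. If $d(v)=6$, at least one is.
\item[(C4)] If a pent has neighbours $v,x,p,p',y$ in cyclic order, with $d(v)\le5$ and $d(p)=6$, then $p'$ is full.
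\item[(C5)] If an inner $7$-vertex $u$ is adjacent to a cap and to two pents $w,w'$, then $uw$ has a full flank.
\item[(C6)] Every neighbour of a quad has core degree at least $7$.
\item[(C7)] Every edge from a double vertex to a quad has a full flank.
\item[(C8)] Let a double vertex $u$ have edges to two quads, with flanks $f_0,f_1$ and $f_1,f_2$. Then $f_0$ or $f_2$ is full. Moreover, no cap is adjacent to $u$, $f_0$ and a vertex of core degree $6$.
\end{enumerate}
\end{lemma}

By (C3) and (C6), the small neighbours of a non-full vertex are pairwise non-adjacent. So an inner vertex $u$ of core degree $7$ has at most three. If it has three, we list its neighbours in $H$ cyclically as $f_0,w_1,f_1,w_2,f_2,w_3,f_3$, with the $w_i$ small. The face at $u$ between $f_3$ and $f_0$ is its \emph{gap}.

\begin{lemma}\label{l:conf2}
In this notation, suppose $w_1$ and $w_2$ are quads.
\begin{enumerate}
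\item[(C9)] Let $w_3$ be a quad. Then $f_0$ and $f_3$ are both full, or the gap is big and is not a $4$-face with a light vertex.
\item[(C10)] Let $w_3$ be a pent and the gap a triangle. If neither $f_2$ nor $f_3$ is full, then $f_2$ is a partner of $u$ and is not double.
\item[(C11)] Let $w_3$ be a pent and the gap a triangle. If $f_3$ is double, then $f_0$ is full or a boundary vertex.
\end{enumerate}
\end{lemma}

Lemmas~\ref{l:conf} and~\ref{l:conf2} are proved in Section~\ref{sec:red}. We note two consequences.

First, two light vertices on a big face are adjacent, because $G$ has the most edges. Their edge lies in at most one triangle, so both have degree $5$ by (C1). Hence a big face has at most two light vertices.

Second, let $r$ be inner with $D(r)=6$. Then every inner partner $x$ of $r$ has core degree $7$ by (C2), and $x$ is not a double vertex with three small neighbours. Otherwise the cap's triangle would be the gap of $x$. Since $r$ has no quad neighbour, the two quads would contradict (C8).

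\subsection{A minimal counterexample does not exist}

{\bf Initial charge.} A vertex $v$ of $H$ gets $d_H(v)-6$, and a face of length $\ell$ gets $2\ell-6$. By Euler's formula the total is $-12$.

\medskip\noindent{\bf Discharging rules.}
\begin{enumerate}
\item[R1.] A big face shares $2$ equally among its light vertices, if it has any. Unless it is a $4$-face with a light vertex, it also gives $\frac12$ to each of its other vertices.
\item[R2.] A boundary vertex gives $\frac12$ to each inner neighbour.
\item[R3.] A full inner vertex sends $\frac14$ through each incident face. This is shared equally by the small vertices of the face. If there are none, it is shared equally by those of its two neighbours along the face that are double.
\item[R4.] An inner vertex of core degree $7$ gives $\frac12$ to each adjacent quad. If it is loaded, it passes everything it receives to its pent. Otherwise it gives $\frac14$ to each adjacent pent.
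\item[R5.] Let $x$ be an inner partner of an inner vertex $r$ with $D(r)=6$. If $x$ is double, it passes everything it receives to $r$. If $x$ is not double and has at most two small neighbours, it gives $\frac14$ to $r$.
\item[R6.] An inner vertex $r$ with $D(r)=6$ and a cap neighbour gives $\frac14$ to each adjacent pent $w$, unless $r$ has two pent neighbours and a flank of $rw$ is a partner of $r$.
\end{enumerate}

Every face ends with non-negative charge, because $2+\frac12(\ell-1)\le2\ell-6$ for $\ell\ge5$. We will use the following consequence of R1--R3.
\begin{itemize}
\item[$(\ast)$] Let $u$ be double, and let $F$ be a face at $u$ on which one neighbour of $u$ is full and the other is not light. Then $u$ receives at least $\frac18$ from that full neighbour. It receives at least $\frac14$ from that neighbour and $F$ together, unless $F$ is a triangle whose third vertex is double.
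\end{itemize}

\begin{lemma}
Every inner vertex ends with non-negative charge.
\end{lemma}
\begin{proof}
A light vertex on a big face receives $1$ from it, and $2$ if its degree is at most $4$. A light $3$-vertex lies on at least two big faces, by Lemma~\ref{l:three}. A quad receives $\frac12$ from each neighbour, by (C6). A full vertex sends at most $8\cdot\frac14=2$.

\medskip\noindent{\bf Core degree 7.} Apart from what it passes on, such a vertex gives at most $1$, unless it has three quad neighbours. In that case it gives $\frac32$ and receives at least $\frac12$, by (C9).

\medskip\noindent{\bf Core degree 6.} Only R6 matters. Such a vertex $r$ has at most two pent neighbours, since the two other neighbours of its cap are consecutive around $r$ and are not light. If $r$ has two caps and two pents, its other four neighbours are partners by (C2), and it gives nothing. In all other cases it gives at most $\frac14$. When it gives $\frac14$, it has a cap with neighbours $r,x,y$ such that $x$ is adjacent to no pent neighbour of $r$. We show that $r$ then receives $\frac14$.

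We may assume $x$ is inner. Let its neighbours be $r,y,p_1,\dots,p_5$ in order. Its small neighbours are among $p_1,\dots,p_4$, so there are at most two. By R5 we may assume they are two quads. By (C8) they are not $p_1,p_3$.

If they are $p_1,p_4$, then by (C7) both $p_2$ and one of $p_3,p_5$ are full, so $x$ receives $\frac14$. If they are $p_2,p_4$, then $p_1$ or $p_5$ is full by (C8). By $(\ast)$, either $x$ receives $\frac14$, or $y$ is double and each of $x,y$ receives $\frac18$. All of this is passed to $r$.

\medskip\noindent{\bf A pent $w$ with a neighbour $v$ of degree at most 5.} Let its neighbours be $v,x,p,p',y$ in order. Then $x,y$ are full by (C3). If $d(p)\le5$, then $p'$ is full too, and $x,y,p'$ give at least $\frac14+\frac38+\frac38$. The case $d(p')\le5$ is symmetric.

Otherwise $x,y$ give at least $\frac34$, and we need $\frac14$ from $p,p'$. We may assume both are inner and not full. By (C4) neither has degree $6$. If $D(p)=6$, then $p$ gives $\frac14$, or $p'$ is its partner and gives $\frac14$. So we may assume both are loaded.

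If the second face on $pp'$ contains a quad, then each of $p,p'$ has a full vertex next to it on its gap, by (C7) and (C8). So each gives $\frac18$. Otherwise that face is their common gap. If it is big, it gives each of them $\frac12$. If it is a triangle, its third vertex gives them at least $\frac14$ in total, by (C11).

\medskip\noindent{\bf Any other pent $w$.} Call a neighbour \emph{rich} if it is full or a boundary vertex. Each rich neighbour gives $\frac12$. Let $u$ be a non-rich neighbour such that $uw$ has no full flank, and suppose $u$ gives less than $\frac14$. There are two possibilities.
\begin{enumerate}
\item[(a)] $D(u)=6$. By (C3) and (C5), $u$ has two caps and two pents. So both flanks are its partners, and each gives at least $\frac14$.
\item[(b)] $u$ is loaded. By (C7) and $(\ast)$, $w\ne w_2$, so assume $w=w_3$. Then $f_0$ is full by (C8). By $(\ast)$, the gap is a triangle, $f_3$ is loaded, and $u,f_3$ each give $\frac18$. By (C10), $f_2$ is a partner of $u$ and gives at least $\frac14$.
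\end{enumerate}
Two rich neighbours suffice. Suppose there is exactly one, and consider the two neighbours of $w$ not adjacent to it. Either both give $\frac14$, or one of them, as in (a) or (b), gives $\frac12$ together with its flanks. So $w$ receives $1$.

Suppose there is no rich neighbour. A vertex as in (a), or a pair $u,f_3$ as in (b), falls short of $\frac14$ per vertex by $\frac14$ in total. On each side it is followed by a partner of core degree $7$ that gives $\frac14$. If there were two such shortfalls on the $5-$cycle around $w$, some vertex would be a partner of both its neighbours on the cycle. It has only one cap, so these neighbours would be adjacent, which is impossible. Hence $w$ receives at least $\frac54-\frac14=1$.
\end{proof}

A boundary vertex $v$ has $d_H(v)\ge|K|$ and gives $\frac12(d_H(v)-|K|+1)$. So it ends with at least $|K|-\frac{13}2$. The total charge is therefore at least $|K|(|K|-\frac{13}2)>-12$. This contradiction proves Theorem~\ref{th:main}.

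\section{Reducibility}\label{sec:red}

\subsection{Contracting an edge}

Let $wv$ be an edge with exactly two common neighbours $x,y$ and with $d(w)+d(v)\le11$. Attach leaves so that this sum is $11$ and $d(x)=d(y)=8$. Contract $wv$ to a vertex $s$ and colour the resulting simple graph. Each of $s,x,y$ has one spare colour; call these $e,\varphi,\psi$.

To undo the contraction, we give one of $xw,xv$ the old colour of $xs$ and the other the \emph{extra} colour $\varphi$, and likewise at $y$. We call $w$ and $v$ the \emph{sides}. The old colours never cause a conflict. An extra colour is legal on a side unless that side has both old edges of this colour, or has the old edge to which its path leads. So one extra colour on its own is legal on some side.

The same argument for an edge $uv$ with at most one common neighbour and $d(u)+d(v)\le9$ colours $G-uv$. With \eqref{eq:ten} this proves (C1).

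\begin{lemma}\label{l:split}
One of the following holds:
\begin{enumerate}
\item[(1)] $\varphi\ne\psi$, and $x\sim_e s$ or $y\sim_e s$;
\item[(2)] $\varphi=\psi\ne e$ and $x\sim_\varphi y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise we colour $G$, with $wv=e$ up to one preliminary recolouring.

Let $\varphi\ne\psi$. If an extra colour is $e$, we require it to go to the side without the old $e$-edge. The condition on $\varphi$ depends on the choice at $y$ only if $ys=\varphi$. So we can choose at $x$ and $y$ one after the other, unless $ys=\varphi$ and $xs=\psi$. In that case consider the two choices that put the two $\varphi$-edges from $x,y$ on different sides. Each extra colour forbids at most one of them, and only if its path leads to a third edge of that colour at $s$. If both choices are forbidden, put each extra colour on the side opposite that third edge.

Let $\varphi=\psi\ne e$ with $x\not\sim_\varphi y$. One of the two $\varphi$-paths, say the one from $y$, avoids $s$. Choose legally at $x$, and put the extra colour of $y$ on a side with at most one $\varphi$-edge.

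Finally let $\varphi=\psi=e$. We may assume $y\not\sim_e s$. Recolouring $ys$ with $e$ leads to the first case.
\end{proof}

\begin{lemma}\label{l:contract}
Consider only ports adjacent to neither $w$ nor $v$, and use the original degrees of $w,v$.
\begin{enumerate}
\item[(i)] If $d(w)+d(v)\le10$, then $x$ has no port.
\item[(ii)] If $d(w)+d(v)\le11$, then $x$ and $y$ do not both have a port.
\end{enumerate}
This holds in every counterexample with $|V(G)|$ vertices.
\end{lemma}
\begin{proof}
In case (1), switching $e$ at the vertex linked with $s$ leads to case (2).

(i) Here $s$ has a leaf. If $y\sim_e s$, switching at $s$ gives case (1) with $x$ as the linked vertex. So we can reach case (2), say with $\varphi=\psi=a$. Switching at $x$ now gives $x\sim_e s$. A further switch at $s$ must link $y$ with $s$, so the leaf edge has colour $a$. Switching at $s$ alone therefore makes all three spare colours equal, contradicting Lemma~\ref{l:split}.

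(ii) Start in case (2) with $\varphi=\psi=a$, and let $Q$ be the $e$-path from $s$. If $x$ is tidy for $a$, a switch at $x$ must give case (1). So its port edge has colour $e$, and $Q$ traverses this edge away from $x$. The same holds for $y$.

Suppose the ports $q_x,q_y$ are distinct. Make both vertices tidy, and assume $Q$ meets $x$ first. We cannot switch at both, since then $\varphi=\psi=e$. So $q_x\sim_a q_y$, and $q_x$ also has an $e$-edge $q_xh$ on $Q$. Uncolour $xq_x$ and pull $e$. The pull is not exceptional: if $xh=a$, then $h$ is on the $a$-path to $y$, and not on the one from $q_x$. Now put $xq_x=a$. The spare colour of $x$ is either outside $\{a,e\}$, or it is $a$ and its path ends at $q_x$. Both contradict Lemma~\ref{l:split}.

Suppose $x,y$ have a common port $q$. Make $y$ tidy, so that $yq=e$ and $Q$ traverses it from $y$. Then $x$ cannot be tidy as well. So $xq=qh=a$, where $h$ is the third neighbour of $q$, and $Q$ ends at $q$. Uncolour the edges of $q$. Now $x$ has spare colours $aa$, $y$ has $ae$, $h\sim_a y$ and $y\sim_e s$. In each case below we give $q$ three distinct colours and contradict Lemma~\ref{l:split}.
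\begin{itemize}
\item If $xh=\delta\ne e$, recolour it with $a$ and put $(qx,qy,qh)=(a,e,\delta)$.
\item If $xy=\delta\ne e$, recolour it with $a$ and put $(qx,qy,qh)=(\delta,e,a)$.
\item Otherwise $xh=xy=e$. Recolour $xy$ with $a$, and then $ys$ with $e$. If the old colour $\delta$ of $ys$ is not $a$, put $(qx,qy,qh)=(e,\delta,a)$. If it is $a$, the $a$-path from $x$ is now $xy$. Recolour $xs$ with $a$, releasing a colour $\eta\notin\{a,e\}$, and put $(qx,qy,qh)=(\eta,e,a)$.\qedhere
\end{itemize}
\end{proof}

Lemma~\ref{l:contract} gives (C3) at once.

\begin{proof}[Proof of (C2)]
Let the cap $z$ have neighbours $x,y,v$ with $D(x)=D(y)=6$. No other cap is adjacent to all three. If the second ports of $x,y$ are not adjacent to $v$, apply Lemma~\ref{l:contract}(ii) to $zv$. If the second port of $x$, say, is adjacent to $v$, then it is a port of both $x$ and $v$. In that case apply the lemma to $zy$.
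\end{proof}

\begin{proof}[Proof of (C4)]
Let $w$ be the pent and suppose $p'$ is not full. By Lemma~\ref{l:contract}(i), applied to the edge $wp$ of $G-wv$, the graph $G-wv$ has a colouring. Every colour occurs exactly twice at $\{w,v\}$. It is doubled at $w$, doubled at $v$, or links $w$ with $v$. It suffices to make some colour occur only once.

If no colour links $w$ with $v$, exchanging the colours of $xw$ and $xv$ lets us colour $wv$. So at most one colour is doubled at $w$. The edge $wp$ can be recoloured with any other colour spare at $p$, except one doubled at $w$. Hence $p$ has spare colours $cc$, $w$ has type $abcc$ with $wp=a$, and both $a$ and $b$ link $w$ with $v$.

Some $f\in\{x,p'\}$ has $wf=c$. Uncolour $wf$, recolour $pf$ with $c$, and let $\delta$ be its old colour. If $\delta\ne b$, put $wf=\delta$; then $c$ occurs once. If $\delta=b$, put $wp=c$ and $wf=b$; then $a$ occurs once. This fails only if $f$ is linked with the old $b$-neighbour of $w$. One of these two vertices is $x$ or $y$, and the $b$-path from $v$ now ends at $p$. Exchanging the colours of that vertex's edges to $w$ and $v$ removes the conflict.
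\end{proof}

\subsection{A 7-vertex with a cap}

We prove (C5). Let $z$ be the cap, and suppose neither flank of $uw$ is full. In every colouring of $G-uz$, the two spare colours of $u$ are distinct and their paths end at $z$. Call the colours $a,b$ and the paths $P_a,P_b$, and let $x_0z=a$, $y_0z=b$. The other two colours $c,c'$ are \emph{neutral}. Both $a$ and $b$ are doubled at each pent, since otherwise we could recolour its edge to $u$. Uncolour $uw$ and $uw'$.

\medskip\noindent{\bf Both edges were neutral.} Suppose exactly one was not, and had colour $a$. Pull $a$ from $z$. The colour lost is neutral, because $P_b$ ends at $z$. One pent has a single neutral edge and the other has none, so they can take the two neutral spare colours. Then put $uz=a$.

Suppose instead that $uw=a$ and $uw'=b$. Each pent has one neutral edge. If $ux_0$ and $uy_0$ have different colours, pull both $a$ and $b$, give $c,c'$ to the pents in a suitable order, and put $uz=a$.

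So let $ux_0=uy_0=c$. Some flank $f$ of $uw$ is not $x_0$ or $y_0$, and thus $uf=c'$. If $wf=a$, swap at $f$ and put $uw=c'$, $uw'=b$. Then $a$ is free at both $u$ and $w$, a contradiction.

Otherwise pull $a$. We could now put $uw'=b$ and $uz=a$, so $uw$ cannot take $c$; that is, $u\sim_c w$. If $wf=b$, swap at $f$ and put $uw=c'$, $uw'=c$, $uz=a$. If $wf=c$, uncolour it and switch $c$ at $f$, releasing $\varphi$. If $wf$ can take $\varphi$, finish with $uw=c$, $uw'=b$, $uz=a$. If not, then $\varphi\in\{a,b\}$ and $f\not\sim_\varphi u$. Put $uf=\varphi$ and $wf=c'$. The pents can take $c,c'$, and $uz$ can take $a$ or $b$.

\medskip\noindent{\bf Recolouring around $w$.} Now $w$ and $w'$ have type $aabb$. Each recolouring below keeps the edges of $z$ in $\{a,b\}$. It leaves $w$ with at most one neutral edge, or with two while $u$ has at least three neutral spare colours. So $uw,uw'$ can always be given neutral colours again. We therefore reach a contradiction by changing the number of $a$- or $b$-edges at $u$, by changing the end of $P_a$ or $P_b$, or by making $a$ or $b$ free at $w$. In particular, tidying preserves the routes of $P_a$ and $P_b$.

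Let $f$ be a flank with $wf=a$; the case $wf=b$ is symmetric.
\begin{itemize}
\item If $f$ does not enter $w$, then $uf=b$, since otherwise we can swap.
\item The port edge of $f$ is not neutral. Suppose it has a neutral colour $\pi$. If $f$ enters, switch and put $wf=\pi$. If not, recolour $uf$, $wf$ and the port edge with $a,\pi,b$.
\item If $f$ does not enter and is not adjacent to $z$, then $wf$ lies on $P_a$. Otherwise make $f$ tidy for $b$, and exchange the colours of $uf$ and the port edge.
\end{itemize}
Let $f,f'$ be the flanks. At most one is adjacent to $z$.

\medskip\noindent{\bf Case 1.} Neither flank enters. We may assume $wf=uf'=a$, $uf=wf'=b$, and that $f$ is not adjacent to $z$. Then $P_a$ passes $u,f',w,f$ in this order. Make $f$ tidy for $b$ and $f'$ tidy for $a$. At each flank, exchange the colours of its edge to $u$ and its port edge. The new $P_a$ passes $f,w,f'$ and the port of $f'$. It does not end at $z$: either $z$ is that port and has type $aa$, or the $a$-path from $z$ ends at the port of $f$.

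\medskip\noindent{\bf Case 2.} $f$ enters $w$, with $wf=a$. Make $f$ tidy for $a$, so that its port edge has colour $b$. Uncolour $wf$ and switch $a$ at $f$. If $f\not\sim_b u$, recolour $uf$ with $b$ and give its old colour to $wf$, a contradiction. So $P_b$ reaches $f$ just before the port edge. Below, $\delta$ and $\delta'$ denote the original colours of $uf$ and $uf'$.

\emph{Case 2.1: $wf'=a$.} Then $uf'=b$, and we may assume the port edge of $f'$ has colour $a$. Exchange these two colours, and put $uf=b$, $wf=\delta$. If $\delta$ is neutral, $u$ has two $a$-edges. If $\delta=a$, the new $P_a$ passes $f',w,f$ and the port of $f$. It does not end at $z$, because the old $P_a$ was cut at the port of $f'$.

\emph{Case 2.2: $wf'=b$, and $P_b$ reaches $f$ without passing $w$.} Put $wf=uf'=b$ and $wf'=\delta'$, so that $u$ has two $b$-edges. A cycle can arise only if $\delta'=a$ and the port of $f$ is $z$. But then $P_b$ ends with $fz$ and misses $wf'$, contrary to the third property above.

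\emph{Case 2.3: $P_b$ passes $w,f',f$ in this order.} Then $uf'=a$ and $\delta$ is neutral. Make $f'$ tidy for $b$, and exchange the colours of $wf'$ and its port edge. Put $uf=b$ and $wf=\delta$. Again $u$ has two $b$-edges.

\emph{Case 2.4: $P_b$ passes $f',w,f$ in this order.} Both flanks enter. By symmetry we may assume that $P_a$ passes $f,w,f'$ and then the port edge of $f'$. Uncolour $wf'$ and switch $b$ at $f'$. Put $uf=b$, $uf'=a$, $wf=\delta$ and $wf'=\delta'$. Either $u$ gains an $a$- or $b$-edge, or $\delta=a$ and $P_a$ is redirected as in Case 2.1.

This proves (C5).

\subsection{Neighbours of quads}

Let $u$ be adjacent to a quad $w$. Write $x,y$ for the flanks and $t$ for the fourth neighbour of $w$.

The graph $G-uw$ has a colouring in which $w$ has a doubled colour. To see this, colour $G-w+xy$ and extend the colouring to $wx,wy,wt$ as in Lemma~\ref{l:three}. If $u$ is double, we can do this for two quads at once, since they share at most one flank.

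Call a quad with three coloured edges \emph{rainbow} if their colours are distinct.

\begin{lemma}\label{l:relieve}
Let $uw$ be uncoloured, let $a$ be absent at $u$, and let $w$ have type $aab$. We can \emph{relieve} $w$: recolour edges from the flanks to $u,w$ so that $u$ gains $a$ and loses some $\delta$, and one of the following holds.
\begin{enumerate}
\item[(i)] $w$ is rainbow of type $ab\delta$, and $u\not\sim_\delta w$.
\item[(ii)] $\delta=b$ was doubled at $u$, and we swapped at one flank $f$. Before the swap, with $f'$ the other flank, either
\begin{enumerate}
\item[$(\alpha)$] $wf=wt=a$, and the $b$-path from $w$ passes $f',u,f$ in this order; or
\item[$(\beta)$] $wf=wf'=a$ and $uf=uf'=b$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
If some flank $f$ has $wf=a$ and $uf\ne b$, swap there. Otherwise, if both flanks have $a$-edges to $w$, one of the two swaps is legal, and $(\beta)$ holds. In the remaining case $wf=wt=a$ and $uf=wf'=b$. Try to swap at both flanks. This gives (i), unless the $b$-path from $w$ reaches $u$ before $f$. Then the swap at $f$ alone is legal, and $(\alpha)$ holds.
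\end{proof}

Now let $d(u)=8$, counting leaves, and suppose only three edges are uncoloured. They join $u$ to three \emph{targets}: a quad $w$, a port $z$, and a vertex $w'$ that is a second quad or a second port. Write $P_g$ for the $g$-path from $u$. A target \emph{refuses} a spare colour $g$ of $u$ if $P_g$ ends there, or if it is a quad at which $g$ is doubled. Otherwise it \emph{accepts} $g$.

\begin{lemma}\label{l:list}
If $w'$ is a port, then $w$ is rainbow and refuses three colours. If $w'$ is a quad, one of the following holds.
\begin{enumerate}
\item[(B1)] Some spare colour $g$ is doubled at both quads, and $g$ is absent at $u$ or $P_g$ ends at $z$.
\item[(B2)] A quad is rainbow and refuses three colours.
\item[(B3)] The spare colours are distinct. For two of them, $g$ and $h$, one quad has type $ggh$ and is the end of $P_h$, while the other has type $ghh$ and is the end of $P_g$.
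\item[(B4)] The spare colours are $ggh$ and $w\sim_g w'$. One quad has type $ghh$, and the other also refuses $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the spare colours are distinct, this follows from Hall's theorem. So let them be $aae$. We can finish if some target accepts $e$, while the other two are not $a$-linked and neither is a quad with $a$ doubled. Outside (B1) and (B4), there are two ways for this to fail.

In the first, a quad of type $aee$ is $a$-linked to a port at which $P_e$ ends, and the third target accepts $e$. Pull $a$ from that port. The colour lost is not $e$, since otherwise the pull would have been exceptional. Give that colour to the quad, $a$ to the port, and $e$ to the third target.

In the second, exactly one quad, say $w$, has type $aab$, and either $w$ refuses $e$ or $w'\sim_a z$. Relieve $w$. If $w'$ is a port, then either the spare colours become distinct or $w$ has no doubled colour, and we can finish. So let $w'$ be a quad.

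If $w$ refused $e$, then $b=e$ and outcome (i) occurs. The path $P_e$ still ends at $w$, the spare colours are distinct, and none of (B1)--(B3) holds. So assume $w'\sim_a z$ before relieving.

\medskip\noindent\emph{Outcome (i).} If $w'$ has a doubled colour, we can finish unless the spare colours are $aee$ and $w'$ has type $aee$. In that case relieve $w'$ with respect to $e$, which gives outcome (i) again.

So we may assume both quads are rainbow, every target has one $a$-edge, and $a$ is free at $u$. Only (B2) can stop us, and then $P_a$ ends at a quad. Pull $a$ from $z$. Either $a$ ceases to be free, or $P_a$ is replaced while the other two paths keep their ends. In both cases we can finish.

\medskip\noindent\emph{Outcome (ii).} Here $e\ne b$. Call the colourings before and after the swap $\Gamma_0$ and $\Gamma_1$. In $\Gamma_1$ the spare colours are $a,b,e$, and $w$ has type $abb$. So one of the following holds in $\Gamma_1$:
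\begin{enumerate}
\item[(1)] $w'$ has type $abb$, and $P_b$ ends at $z$;
\item[(2)] $w'$ has type $abe$, and all three paths end at $w'$.
\end{enumerate}
The $b$-path from $w$ in $\Gamma_0$ passes $f',u,f$ and ends at $z$ or $w'$, respectively. In case $(\beta)$ this needs a word: otherwise both swaps would be legal, and two disjoint $b$-paths would have to end at the same target.

Pull $a$ from $z$ in $\Gamma_0$. If the colour lost is not $b$, give it to $w'$ and put $uw=e$, $uz=a$. So a $b$-edge of $u$ is recoloured. It is not $uf$. In case (1) that would close a $b$-cycle through $z$. In case (2) it would make $P_b$ end at $w$, and none of (B1)--(B3) would hold.

Suppose $(\alpha)$ holds. In $\Gamma_0$ we have $ft=b$, since otherwise flipping $ft$ leaves no $a$ at $w$ and we can finish. Uncolour the edges of $w$ and recolour $ft$ with $a$. Then recolour $tf'$ with $b$, releasing $\eta$, and put $wf=b$ and $wt=wf'=\eta$. We can finish unless $\eta=a$. If $\eta=a$, we are in the same situation with $f$ and $f'$ interchanged. Hence $uf=uf'=b$, and the pull recolours $uf'$ in one situation and $uf$ in the other. So both flanks are neighbours of $z$. But then the pull can lose $b$ only on the edge to the $a$-neighbour of $z$, which is the same vertex both times. This settles $(\alpha)$.

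Suppose $(\beta)$ and (2) hold, and pull $a$ from $z$ in $\Gamma_1$. We can finish unless $b$ becomes absent at $u$. In that case $b$ is doubled at $w$ on $wf$ and $wt$, a situation already settled.

Suppose $(\beta)$ and (1) hold. The pull in $\Gamma_0$ shows that $f'z=a$. Also $ft=a$, since otherwise flipping $ft$ in $\Gamma_1$ lets us finish. So neither $f$ nor $f'$ has an $a$-edge to $w'$. If a flank of $uw'$ has an $a$-edge to $w'$, swap there in $\Gamma_0$. Otherwise both flanks have $b$-edges to $w'$. In $\Gamma_1$, one of them does not enter $w'$ and is different from $f$ and $f'$; swap there. In either case $u$ loses a colour outside $\{a,b\}$, and we can finish.
\end{proof}

The first statement of Lemma~\ref{l:list} proves (C6), since we can start with a doubled colour at $w$. From now on $u$ is double, $w,w'$ are quads, and $z$ is the only port of $u$.

\begin{lemma}\label{l:turn}
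Let $w$ have type $aab$, with $a$ free at $u$. Let $y$ be a non-full flank with $wy=a$ and $uy=b$ that does not enter $w$. Suppose the $b$-path from $w$ reaches $y$ before $u$, and $P_a$ does not end at the port of $y$. Suppose $y$ is tidy for $a$ if $wy$ lies on $P_a$, and tidy for $b$ otherwise. Then we can make $(uy,wy)$ equal to $(a,a)$, $(b,b)$, or $(a,\pi)$ with $\pi\notin\{a,b\}$.
\end{lemma}
\begin{proof}
Let the port edge have colour $\pi$. If $\pi=a$, exchange it with the colour of $uy$. If $\pi=b$, exchange it with the colour of $wy$. Otherwise recolour $uy$, $wy$ and the port edge with $a,\pi,b$. This last recolouring does not need the assumption on the end of $P_a$.
\end{proof}

\begin{lemma}\label{l:real}
If a double vertex $u$ has degree $7$, then all flanks of its edges to quads are full.
\end{lemma}
\begin{proof}
Here $z$ is a leaf. Start with a doubled colour at both quads. We first reach (B3).

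In (B1), let the spare colours be $ggh$ and relieve $w$. If the spare colours become distinct, (B3) holds. Otherwise (B4) holds and $w'$ has type $ggh$. Relieving $w'$ instead then lets us finish.

In (B4), both quads have type $abb$ and $a$ is absent at $u$. If $wx=wy=b$, swap at a flank that does not enter $w$. If $wx=a$ and $ux\ne b$, swap at $x$. Both lead outside the list of Lemma~\ref{l:list}. So let $wx=a$ and $ux=wy=wt=b$. If $yt\ne a$, flip $yt$. If $yt=a$, put $yt=wx=b$ and $wy=wt=ux=a$. Both again lead outside the list.

So (B3) holds. Let $w$ have type $aab$ and $w'$ type $abb$, and let $v$ be a non-full flank of $uw$. Tidying preserves (B3) and the routes of $P_a,P_b$. Each recolouring below leads outside the list.

If $wv=b$, make $v$ tidy for $b$, uncolour $wv$, switch, and give $wv$ the released colour. If that colour is $a$, first flip the edge between $t$ and the other flank.

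If $wv=a$ and $v$ enters $w$, make $v$ tidy for $a$, uncolour $wv$, and switch. Give $wv$ the released colour if possible. Otherwise that colour is $b$ and $v\sim_b w$. Then recolour $uv$ with $b$ and give its old colour to $wv$.

If $wv=a$ and $v$ does not enter, swap at $v$ when $uv\ne b$, and apply Lemma~\ref{l:turn} when $uv=b$.
\end{proof}

This proves (C7)--(C11) when $u$ has no cap.

\subsection{Double vertices with a cap}

Now $z$ is a cap. A colouring of $G-uw-uw'-uz$ is \emph{locked} if some colour $a$ occurs once at $u$, is doubled at both quads, and has a path $P=P_a$ ending at $z$. Let $x_0$ be the neighbour of $z$ on $P$, and let $y_0$ be the third neighbour of $z$, if there is one. Write $aab$ and $aab'$ for the types of $w$ and $w'$.

Take any colouring of $G-uz$, with $a$ spare at $u$, and uncolour $uw$ and $uw'$. Each quad accepts the colour just removed from it. If one of these colours were $a$, that quad would be linked with $z$, and none of (B1)--(B4) would hold. So neither is $a$, and Lemma~\ref{l:list} shows that the colouring is locked. Tidying keeps it locked, and hence preserves the route of $P$.

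By Lemma~\ref{l:list}, each of the following is impossible while $w'$ has type $aab'$.
\begin{enumerate}
\item[(O1)] $a$ is doubled at $u$, and $w$ has an $a$-edge or a doubled colour.
\item[(O2)] $a$ is free at $u$, and $w$ accepts it.
\end{enumerate}

\begin{lemma}\label{l:types}
In a locked colouring, the flanks of $uw$ can be named $x$ (the \emph{front}) and $y$ (the \emph{back}) so that $w$ is of one of the following kinds.
\begin{enumerate}
\item[I.] $wx=wy=a$ and $wt=uy=b$; $x$ enters $w$; the $b$-path from $w$ reaches $y$ before $u$.
\item[II.] $wx=wt=a$ and $wy=xt=b$; $x$ enters $w$; the $b$-path from $w$ passes $y,t,x$ in this order.
\item[III.] $wy=wt=ux=a$ and $wx=yt=uy=b$; $y$ does not enter $w$; the $b$-path from $w$ passes $x,y,u$ in this order.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(F)] If $b$ is free at $u$, then $P_b$ ends at $w$.
\end{enumerate}
\end{lemma}
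\begin{proof}
Suppose a flank $f$ has $wf=a$ and does not enter. By (O1) the swap at $f$ is illegal, so $uf=b$ and the $b$-path from $w$ reaches $f$ before $u$. This holds for at most one flank, which gives I when $wt=b$.

Now let $wf=wt=a$. By (O2), flipping $ft$ is illegal, so $ft=b$. If $f$ does not enter, swap at both flanks. By (O1) the other flank must have had an $a$-edge to $u$, which gives III.

So let $f=x$ enter. Uncolour the edges of $w$ and recolour $xt$ with $a$. Suppose $t\not\sim_b y$. Recolour $ty$ with $b$, releasing $\eta$, and put $wx=b$, $wt=wy=\eta$. By (O2), $\eta=a$. But then $y$ does not enter and the swap at $y$ is legal, contrary to (O1). So $t\sim_b y$, which gives II.

Statement (F) is clear for I and III. For II, suppose it fails. Uncolour $wy$, flip $xt$, recolour $uy$ with $b$, and give its old colour to $wy$. This contradicts (O2).
\end{proof}

By (F), $b$ and $b'$ are never absent at $u$. If $b=b'$, this colour is doubled at $u$. Also, $uw\ne b$ in the original colouring of $G-uz$. With Lemma~\ref{l:list}, this rules out one more outcome of a recolouring.
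\begin{enumerate}
\item[(O3)] $u$ and $w'$ keep their types, and either $w$ has type $abb$, or $b$ is not free at $u$ while $w$ has a $b$-edge and at most one $a$-edge.
\end{enumerate}

\begin{lemma}\label{l:back}
In kind III the front is full. If the back $y$ is not full, then $y\ne y_0$, and:
\begin{enumerate}
\item[(i)] in kinds I and III, $y=x_0$;
\item[(ii)] in kind II, with $y$ tidy for $b$, the $b$-path from $w$ ends at the port of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the front $x$ in kind III is not full, and make it tidy for $b$. Uncolour $wx$, swap at $y$, switch $b$ at $x$, and give $wx$ the released colour. If this colour is $a$, the $a$-path from $x$ passes $u,y$ and does not end at $w$. So the colouring is legal, contrary to (O1).

For (i), if $y\ne x_0$, Lemma~\ref{l:turn} contradicts (O1) or (O3). When $y=y_0$, its port edge has a colour outside $\{a,b\}$, so the last recolouring in that proof applies.

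If (ii) fails, uncolour $wy$, flip $xt$, switch $b$ at $y$, and give $wy$ the released colour. This contradicts (O2) or (O3). Finally, (ii) excludes $y=y_0$, since the only possible $b$-edge of $z$ is $y_0z$.
\end{proof}

\begin{proof}[Proof of (C7)]
Suppose neither flank is full. Then $w$ is of kind I or II. Make $x$ tidy for $a$.

In kind I we have $y=x_0$. Uncolour $wx$ and switch $a$ at $x$, releasing $\varphi$. Put $uy=a$ and $yz=b$. If $wx$ can take $\varphi$, we contradict (O1). So $\varphi=b$ and $x\sim_b w$. If this path passes $z$, then $wx=b$ was legal before the change at $y$, contrary to (O3). Otherwise recolour $ux$ with $b$ and give its old colour to $wx$. Either (O1) holds, or both quads have $a$ doubled while $u$ has one $a$-edge and $z$ has none. The latter contradicts Lemma~\ref{l:list}.

In kind II, also make $y$ tidy for $b$. The $b$-path from $w$ ends at the port of $y$, so $b$ is not free at $u$. The port edge of $x$ has colour $b$, since otherwise a switch at $x$ gives (O3). The port edge of $y$ has colour $a$, since otherwise switching at $x$ and then at $y$ gives (O3).

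Uncolour the edges of $w$ and recolour $xt$ with $a$. Switch $b$ at $x$, releasing $\varphi$, and then at $y$, releasing $a$. If $\varphi\ne a$, put $(wx,wt,wy)=(\varphi,b,a)$, which gives (O3). Otherwise some $v\in\{x,y\}$ has $v\not\sim_a u$. Recolour $uv$ with $a$ and give its old colour $\delta$ to $wv$. Put $wt=b$, and give $a$ to the third edge of $w$. If $\delta=b$, then $v=y$ and we have cut the $b$-path from $y$ to $t$. So the colouring is legal, contrary to (O1).
\end{proof}

\begin{lemma}\label{l:middle}
A common flank $f$ of $uw$ and $uw'$ is the back of one quad and enters the other.
\end{lemma}
\begin{proof}
We may assume $f$ does not enter $w$. The $b$-path from $w$ passes through $f$, so $w'f\ne b$.

If $f$ is the front of $w$, then $w$ is of kind III. Exchange the colours of $wf$ and $w'f$, and swap at the back of $w$. This contradicts (O1). So $f$ is the back.

Suppose $w'f=\pi\ne a$. In kind II, exchanging the colours of $wf$ and $w'f$ gives a locked colouring that violates Lemma~\ref{l:types}. In kinds I and III, putting $(uf,wf,w'f)=(a,\pi,b)$ contradicts (O1). So $w'f=a$.

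If $f$ does not enter $w'$, then by symmetry $wf=a$ and $uf=b=b'$. The $b$-paths from $w$ and $w'$ would then reach $f$ along the same edge, which is impossible.
\end{proof}

\begin{lemma}\label{l:chain}
Let the back $y$ of $w$ enter $w'$. Then the front $x$ of $w$ is full. If $d(z)=2$, then $x$ is not adjacent to $x_0$.
\end{lemma}
\begin{proof}
We first exclude one more outcome of a recolouring.
\begin{enumerate}
\item[(O4)] The only changed edge at $u$ is $uy$, now of colour $a$. The only changed edge at $w'$ is $w'y$, now of colour $b$. The quad $w$ has one $a$-edge, and its $a$-path reaches $y$ before $u$.
\end{enumerate}
In this outcome only (B1), with $g=b=b'$, could hold. By (F), $uy$ had colour $b$, and the new colouring is locked in colour $b$. Let $t'$ be the neighbour of $w'$ opposite $u$. Originally $w'$ was not of kind II, since the $b$-paths from both quads would then reach $y$ from $t'$. So $w't'=b$, and $w'$ is now of kind II or III. In both kinds the $a$-path from $w'$ reaches $y$ from $t'$. But the $a$-edges at $y$ lead to $u$ and to $w$, a contradiction.

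\medskip
Suppose the lemma fails, and first let $w$ be of kind I or II. We can then \emph{release} $x$. Uncolour $wx$. If $x$ is not full, switch $a$ at $x$, having first made $x$ tidy. Otherwise uncolour $x_0z$, recolour $xx_0$ with $a$, and give its old colour to $x_0z$. In both cases $x$ obtains a spare colour $\varphi\ne a$, whose path has been cut at $x$.

\emph{Kind I.} Release $x$, and put $uy=a$, $w'y=b$. If $wx$ can take $\varphi$, we have (O4). So $\varphi=b$ and $x\sim_b w$. If this path passes $w'$, then $wx=b$ was legal before the change at $y$, contrary to (O3).

Otherwise recolour $ux$ with $b$ and give its old colour $\delta$ to $wx$. If $\delta\ne a$, then $w$ is rainbow, and both quads have the non-free colour $a$. If $\delta=a$, then $u$ has its original type, the quads have types $aab$ and $abb'$, and the $b$-path from $w$ reaches $u$. By (F), both cases are outside the list of Lemma~\ref{l:list}.

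\emph{Kind II.} Try putting $xt=wy=a$ and $wx=wt=w'y=b$. This is legal unless $w\sim_b w'$. If it is legal, then $P$ ends at $w$, and by (F) the result is outside the list. So $w\sim_b w'$, and $b=b'$ is not free at $u$.

Release $x$. By (O3), $\varphi=b$ and $x\sim_b w$. Uncolour $wy$, and put $wx=w'y=b$. If $y\not\sim_a w$, put $wy=a$; the types $aab$ and $abb$ are outside the list. Otherwise recolour $uy$ with $a$ and give its old colour to $wy$. This is legal: if that colour is $b$, the $b$-path from $w$ now ends at $u$. We obtain (O4).

\emph{Kind III.} Here $x$ is full, so $d(z)=2$ and $xx_0$ is an edge, say of colour $\eta$. The path $P$ passes $u,x,t,w,y,w',x_0$ in this order. Put
\[
uy=xx_0=a,\qquad ux=wy=b,\qquad wx=x_0z=\eta .
\]
This is legal and keeps the type of $u$. By (F), only (B2) can hold, at $w$. So $b$ is free at $u$, and $b'\ne b$. Now exchange the colours of $wy$ and $w'y$. Then $w$ has type $aa\eta$ and is the end of $P_\eta$, while $w'$ is rainbow. This is outside the list.
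\end{proof}

\begin{lemma}\label{l:common}
If $x_0$ is double, then $u$ and $x_0$ have no common quad neighbour.
\end{lemma}
\begin{proof}
In the colouring of $G-uz$, put $uz=a$ and uncolour $x_0z$. The results above then apply to $x_0$ as well. Let $w$ be a common quad neighbour. Neither $wu$ nor $wx_0$ has colour $a$, so its two $a$-edges go to its other neighbours $f,t$. By Lemma~\ref{l:types} for $u$, the edge $ft$ has the colour $b$ of $wx_0$. By the same lemma for $x_0$, it has the colour of $wu$. So $uw=b$, contrary to (F).
\end{proof}

\begin{proof}[Proof of (C8)]
By Lemmas~\ref{l:middle} and~\ref{l:chain}, one of $f_0,f_2$ is a full front and the other is a back. Suppose $z$ is adjacent to $f_0$ and to a vertex $r$ with $D(r)=6$. Colour $G-rz$. After a switch at $r$ if necessary, the path of its spare colour ends with the edge $uz$. Colour $rz$ with that colour and uncolour $uz$. Now $x_0=r$ and $y_0=f_0$. So $f_0$ is neither full nor, by Lemma~\ref{l:back}, a back. This is a contradiction.
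\end{proof}

In the remaining proofs $x_0$ is one of $f_0,\dots,f_3$. It is not full, and it enters no quad.

\begin{proof}[Proof of (C9)]
Apply Lemma~\ref{l:middle} to $f_1$ and $f_2$, using the same colouring of $G-uz$. After reversing the order if necessary, $f_{i-1}$ is the front of $w_i$ for each $i$. So $f_0$ is full, $x_0=f_3$, and $d(z)=2$. By Lemma~\ref{l:chain} the gap is big. Suppose it is a $4$-face with a light vertex $v$. Then $G-z+uv$ is planar and has a colouring. By Lemma~\ref{l:three}, so does $G+zv$, a contradiction.
\end{proof}

\begin{proof}[Proof of (C10)]
Since $f_2$ is not full, $f_0$ is the full front of $w_1$, and $f_1$ enters $w_2$. If $x_0=f_3$, then $d(z)=2$, contrary to Lemma~\ref{l:chain}. So $x_0=f_2$, and it is not double by Lemma~\ref{l:common}.
\end{proof}

\begin{proof}[Proof of (C11)]
Suppose $f_0$ is inner and not full. It is adjacent to $w_1$ and to a quad $w^*$ that neighbours $f_3$, so it is double. Since $f_0$ is not full, it is the back of $w_1$. So $f_2$ is a full front and $f_1$ enters $w_1$. By Lemma~\ref{l:common}, $x_0\ne f_0$, and hence $x_0=f_3$.

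Moving the uncoloured edge to $f_3z$ gives the symmetric situation for $f_3$ and $w^*$. By Lemma~\ref{l:back}, both $w_1$ and $w^*$ are of kind II, with back $f_0$. Let $f_0w_1=b$ and $f_0w^*=b^*$, and make $f_0$ tidy for $b$. The $b$-path from $w_1$ ends at the port of $f_0$.

If $b^*=b$, this path passes through $w^*$, so $f_3w^*=b^*$. This contradicts (F) for $f_3$. If $b^*\ne b$, exchanging the colours of $f_0w_1$ and $f_0w^*$ is legal. It gives a locked colouring in which $w_1$ violates Lemma~\ref{l:types}.
\end{proof}

This completes the proofs of Lemmas~\ref{l:conf} and~\ref{l:conf2}.

\section{Conclusion}

Conjecture~\ref{plac} is now open only for $\Delta=6$. That case would imply Vizing's conjecture that planar graphs of maximum degree $6$ are $6$-edge-colourable.

We also leave open the conjecture of~\cite{BCKP} that planar graphs with $\Delta=7$ split into three linear forests and a matching. Our method does not appear to reach it. Subdividing an edge of the matching does not preserve a colouring, so the diagonal reductions fail, and vertices of maximum degree start with only half as much charge.

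\end{document}
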